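# Asymptotically stable solitons in diffusion-free coupled Ginzburg-Landau equations with arbitrarily strong nonlinear loss

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the two-core Ginzburg-Landau model of Sakaguchi and Malomed, in which an active core with cubic or quintic loss is coupled to a lossy one and diffusion is absent. Stability of its solitary pulses has so far rested on simulations and on an adiabatic approximation. We prove that pulses exist and attract all nearby solutions exponentially fast, up to a phase shift, a translation and a Galilean boost. For weak nonlinear loss, the stable interval of the gain tends to the entire interval in which the zero solution is stable. Its lower border is a fold, whose asymptotic form corrects the earlier existence condition by a factor of two. We then show that, with a suitable mismatch between the cores, stable pulses exist for all positive values of the Kerr and nonlinear-loss coefficients, so that no minimum Kerr coefficient is needed. Finally, we derive an explicit condition for a short-wave instability that is specific to periodic domains.

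## 1. Introduction

A solitary pulse (SP) in an active medium can be stable only if gain at finite amplitude coexists with damping of the zero background. Among Ginzburg-Landau (GL) models [1], this is achieved by the cubic-quintic equation [2], and by an active core linearly coupled to a lossy one [3,4]. Models of the second type, reviewed in Ref. [5], usually rely on diffusion (spectral filtering).

Diffusion is not available in planar waveguides and Bose-Einstein condensates. Sakaguchi and Malomed [6] therefore replaced it by nonlinear loss:

$$
\begin{aligned}
u_t&=\gamma u+i\gamma_2u_{xx}+i\sigma_1|u|^2u-\sigma_2|u|^{2p}u+iv,\\
v_t&=-(\Gamma+i\chi)v+i\gamma_2v_{xx}+iu .
\end{aligned}\tag{1}
$$

Here $p=1$ for cubic loss and $p=2$ for quintic loss, the mismatch $\chi$ is real, and the other coefficients are positive. For $\chi=0$, they estimated a lower border of the gain by perturbing the nonlinear Schrödinger (NLS) soliton. Their simulations gave a stability region, an upper border caused by short waves, and a minimum value of $\sigma_1$ below which no stable SP was found.

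Later work on gain-loss couplers includes plasmonic solitons [7], solitons in $\mathcal{PT}$-symmetric couplers [8], and the observation of pulses in coupled active and passive cavities [9]. Midya and Konotop [10] showed, by a formal cubic-order expansion for a waveguide with absorbing walls, that projection onto a non-Hermitian mode can turn a lossy nonlinearity into a conservative one. We use this idea in Section 2.3, where the next order decides the stability.

Rigorous spectral results are available for single GL and forced NLS equations [11,12]. In particular, Kapitula and Sandstede [11] showed that eigenvalues can emerge from the edges of the continuous spectrum, which an adiabatic argument cannot detect. We know of no stability proof for Eqs. (1).

We give such a proof in two regimes. The first is that of weak nonlinear loss, with no smallness assumption on $\gamma$, $\Gamma$ or $\chi$ (Theorem 1). The second is available for every pair $\sigma_1,\sigma_2>0$ (Theorem 2).

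Measuring $x$ in units of $\sqrt{\gamma_2}$ and the fields in units of $\sqrt{2/\sigma_1}$, we write Eqs. (1) for $w=(u,v)^T$ as

$$
w_t=iw_{xx}+Mw+N(u)e_1,\qquad
M=\begin{pmatrix}\gamma&i\\ i&-\Gamma-i\chi\end{pmatrix},\qquad e_1=\begin{pmatrix}1\\0\end{pmatrix},\tag{2}
$$

$$
N(u)=2i|u|^2u-\delta|u|^{2p}u\equiv g_3|u|^2u+g_5|u|^4u,\qquad \delta=\sigma_2(2/\sigma_1)^p .
$$

An SP is a localized solution $w=e^{i\omega t}W(x)$. We call it *stable* if there are $K,\alpha>0$ with the following property. Whenever $\Delta=\|w(0)-W\|_{H^1(\mathbb R)}$ is small enough, the solution exists for all $t\ge0$, and

$$
\left\|w(t)-e^{i\vartheta+ikx+i(\omega-k^2)t}\,W(x-\xi-2kt)\right\|_{H^1}\le K\Delta e^{-\alpha t}\tag{3}
$$

for some constants with $|\vartheta|+|\xi|+|k|\le K\Delta$.

In Section 2 we construct the pulses and state the two theorems. Section 3 locates the eigenvalues of the linearized problem. Section 4 proves convergence to moving pulses, which completes both proofs, and then treats periodic domains. Section 5 is a summary.

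## 2. Analytical results

### 2.1. The zero solution and perturbed solitons

The eigenvalues of $M$ are $\frac12(\gamma-\Gamma-i\chi)\pm[\frac14(\gamma+\Gamma+i\chi)^2-1]^{1/2}$. Both have negative real parts exactly when

$$
\gamma<\Gamma,\qquad \gamma\Gamma\chi^2<(1-\gamma\Gamma)(\Gamma-\gamma)^2.\tag{4}
$$

For nonnegative gain, this defines an interval $0\le\gamma<\gamma_+(\Gamma,\chi)$, with $\gamma_+(\Gamma,0)=\min(\Gamma,1/\Gamma)$. If $\gamma>\gamma_+$, one eigenvalue has a positive real part, and every SP has unstable essential spectrum.

We use the notation

$$
Q=\operatorname{sech}x,\quad H=1-\partial_x^2,\quad L_-=H-2Q^2,\quad L_+=H-6Q^2,\quad \langle f,g\rangle=\operatorname{Re}\int f\bar g\,dx,
$$

and $\|f\|^2=\langle f,f\rangle$. The linearization of $-iH\phi+2i|\phi|^2\phi$ at $Q$ is

$$
\mathcal L_0f=L_-\operatorname{Im}f-iL_+\operatorname{Re}f .
$$

Zero is an isolated eigenvalue of $\mathcal L_0$. Its kernel is spanned by $iQ$ and $Q'$, and its generalized kernel by these together with $(xQ)'$ and $ixQ$ [13].

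Let $X$ be the space of even continuous functions with finite norm $\sup e^{|x|/2}|f|$, and let $X_2=\{f:f,f''\in X\}$. Below, "smooth" means real-smooth with bounded derivatives on the sets considered.

**Lemma 1.** *Let $P\in X$ depend smoothly on $\phi\in X$, $\theta\in\mathbb R$, small $\varepsilon$, and further parameters in a bounded subset of a Banach space. Suppose that $P$ is independent of $\theta$ at $\varepsilon=0$. Then, for small $\varepsilon$, the equations*

$$
-iH\phi+2i|\phi|^2\phi+\varepsilon(\theta\phi+P)=0,\qquad \langle\phi,iQ\rangle=0\tag{5}
$$

*have a solution $(\phi,\theta)\in X_2\times\mathbb R$ that is smooth in $\varepsilon$ and the parameters. At $\varepsilon=0$ it equals $\phi=Q$, $\theta=-\frac12\langle P,Q\rangle$.*

*Proof.* The map $\mathcal L_0:X_2\to X$ is a compact perturbation of the isomorphism $-iH$. Its kernel is $\mathbb R\,iQ$ and its range is $\{f:\langle f,Q\rangle=0\}$.

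Project the first equation in (5) onto this range along $Q$, and add the equation $\theta\|\phi\|^2+\langle P,\phi\rangle=0$. At $\varepsilon=0$ the Jacobian of this system is block triangular and invertible, uniformly in the parameters, so the implicit function theorem applies.

The remaining residual in (5) is a real multiple of $Q$. Its product with $\phi$ vanishes, by the added equation and the identity $\langle-iH\phi+2i|\phi|^2\phi,\phi\rangle=0$. Hence the residual is zero. ∎

### 2.2. Narrow pulses: weak nonlinear loss

Fix $\Gamma$ and $\chi$. Set $\varepsilon=1/\omega$ and $d=\delta\omega^p$, and replace $w$ by $\sqrt\omega\,e^{i\omega t}w(\sqrt\omega\,x,\omega t)$. Equation (2) becomes

$$
w_t=-iHw+\varepsilon Mw+n(u)e_1,\qquad n(u)=2i|u|^2u-\varepsilon d|u|^{2p}u .\tag{6}
$$

A stationary solution $\Phi=(\phi,\psi)$ has $\psi=\varepsilon[H-i\varepsilon(\Gamma+i\chi)]^{-1}\phi$. Apply Lemma 1 with $\theta=\gamma$ and $P=-d|\phi|^{2p}\phi+i\psi$. For bounded $d$ and small $\varepsilon$, it gives a pulse and the gain $\gamma(\varepsilon,d)$ that supports it.

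Taking the product of the stationary equations with $\Phi$ gives the exact balance

$$
\gamma\|\phi\|^2=d\int|\phi|^{2p+2}dx+\Gamma\|\psi\|^2.\tag{7}
$$

The ratios $k_p=\int Q^{2p+2}dx/\|Q\|^2$ are $k_1=2/3$ and $k_2=8/15$. By Plancherel's theorem,

$$
\frac{\|H^{-1}Q\|^2}{\|Q\|^2}=\frac\pi4\int\frac{\operatorname{sech}^2(\pi k/2)}{(1+k^2)^2}\,dk=\frac C4,\qquad C=\frac{\pi^2}6+\zeta(3).\tag{8}
$$

The integral is evaluated by differentiating at $s=1/2$ the trigamma representation

$$
\frac\pi2\int\frac{\operatorname{sech}^2(\pi t)}{s^2+t^2}\,dt=\frac1s\sum_{j\ge0}\left(j+s+\tfrac12\right)^{-2}.
$$

At fixed $\delta$, put $D=\omega\,d/d\omega=-\varepsilon\partial_\varepsilon+pd\,\partial_d$. Since $\phi$ and $\psi/\varepsilon$ are smooth in $(\varepsilon,d)$, Eq. (7) yields

$$
D^j\gamma=p^jk_p\,\delta\omega^p\,[1+O(\varepsilon)]+(-2)^j\frac{C\Gamma}{4\omega^2}\,[1+O(\varepsilon)],\qquad j=0,1,2.\tag{9}
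$$

Given $\hat\gamma\in(0,\gamma_+)$, choose $d_1$ with $\hat\gamma<k_pd_1<\gamma_+$, and then a large $\omega_0$ independent of $\delta$. On the interval $\omega_0\le\omega\le(d_1/\delta)^{1/p}$, the gain stays in a fixed compact subset of $[0,\gamma_+)$, and $D^2\gamma>0$.

For small $\delta$, we have $D\gamma<0$ at the left end, while $D\gamma>0$ and $\gamma>\hat\gamma$ at the right end. Thus the branch has exactly one fold, at the minimum $\gamma_-$ of the gain. By Eq. (9), it occurs at $\omega$ of order $\delta^{-1/(p+2)}$, and

$$
\gamma_-^3=\frac{3C\Gamma\sigma_2^2}{\sigma_1^2}\,[1+O(\delta^{1/3})]\quad(p=1),\qquad
\gamma_-^2=\frac{32C\Gamma\sigma_2}{15\sigma_1^2}\,[1+O(\delta^{1/4})]\quad(p=2).\tag{10}
$$

This proves the existence part of our first result.

**Theorem 1.** *Fix $\Gamma>0$, real $\chi$, and $\hat\gamma\in(0,\gamma_+)$. For all sufficiently small $\delta>0$, Eqs. (1) have a branch of SPs with a single fold at the gain (10). The part with larger $\omega$ provides a stable SP for every $\gamma\in(\gamma_-,\hat\gamma]$. The SPs on the other part have a positive eigenvalue.*

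As $\sigma_1\to\infty$ at fixed $\sigma_2$, stable SPs therefore fill the whole interval $(0,\gamma_+)$. This limit cannot be enlarged: Eq. (7) excludes SPs for $\gamma\le0$, and the background is unstable for $\gamma>\gamma_+$.

The leading terms in Eq. (10) are twice those in Eqs. (11) and (12) of Ref. [6]. In the notation $\eta^2=2\omega$ used there, Eq. (8) gives $\|v\|^2/\|u\|^2\simeq C\eta^{-4}$. The lossy core thus contributes $-2C\Gamma\eta^{-3}$ to $d\eta/dt$, rather than $-C\Gamma\eta^{-3}$.

Equation (10) is asymptotic. For $p=1$, $\sigma_1=\Gamma=1$ and $\sigma_2=0.1$, its leading term gives $\gamma_-\approx0.44$, but with $\varepsilon\approx0.45$ at the fold. It therefore does not exclude the pulse computed at $\gamma=0.4$ in Ref. [6].

### 2.3. Broad pulses: arbitrary nonlinear loss

Now fix any $\delta>0$. We parametrize the linear coefficients by a real $r$ and a complex $z$, with $\operatorname{Re}z>0$ and $|z|>1$:

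$$
\gamma=\operatorname{Re}z^{-1}-r,\qquad \Gamma=\operatorname{Re}z+r,\qquad \chi=\operatorname{Im}(z+z^{-1}).\tag{11}
$$

These are regular local coordinates, since $\gamma+\Gamma+i\chi=z+z^{-1}$. The matrix $M$ has eigenvectors $(1,i/z)^T$ and $(1,iz)^T$, with respective eigenvalues

$$
\mu=-r-i\operatorname{Im}z^{-1}\quad\text{and}\quad\mu-\Lambda,\qquad \Lambda=z-z^{-1},\quad \operatorname{Re}\Lambda>0 .
$$

Thus $r$ is the damping rate of the background. The coordinates of $e_1$ in this basis are $c$ and $-c/z^2$, where $c=z^2/(z^2-1)$. Define the following functions of $z$:

$$
G=\operatorname{Im}(cg_3),\qquad \beta=\frac{2\operatorname{Re}(cg_3)}G,\qquad
q=-4\operatorname{Re}\left[\frac{cg_5}{G^2}+\frac1{z^3-z}\right].\tag{12}
$$

They will be the effective Kerr coefficient, cubic gain and quintic loss of the weakly damped mode. We call $z_0$ *critical* if $G>0$, $\beta=0$ and $q>0$ there. Critical points exist for all $\sigma_1,\sigma_2>0$, as follows.

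*Cubic loss.* Here $g_3=2i-\delta$ and $g_5=0$. For $z=1+iy$ with $y>0$,

$$
c=\frac{y^3+3y-2i}{y(y^2+4)},\qquad
\operatorname{Re}(cg_3)=\frac{4-\delta(y^3+3y)}{y(y^2+4)},\qquad \operatorname{Re}(z^3-z)=-3y^2 .
$$

Hence $G>0$ and $q>0$, and $\beta$ vanishes when $y^3+3y=2\sigma_1/\sigma_2$. The root and the corresponding coefficients at $r=0$ are

$$
y_0=2\sinh\left(\frac13\operatorname{arsinh}\frac{\sigma_1}{\sigma_2}\right),\qquad
(\gamma_0,\Gamma_0,\chi_0)=\left(\frac1{1+y_0^2},\ 1,\ \frac{y_0^3}{1+y_0^2}\right).\tag{13}
$$

We have $\beta>0$ for $y<y_0$. For example, $\sigma_1=2\sigma_2$ gives $\gamma_0=\chi_0=1/2$ and $q=6/5$.

*Quintic loss.* Here $g_3=2i$ and $g_5=-\delta$. For real $z_0=\Gamma_0>1$, we have $G=2c>0$, $\beta=0$ and $q=\delta(1-\Gamma_0^{-2})-4/(\Gamma_0^3-\Gamma_0)$. Critical points are therefore given by

$$
(\gamma_0,\Gamma_0,\chi_0)=(1/\Gamma_0,\ \Gamma_0,\ 0),\qquad \Gamma_0>1,\qquad \sigma_2(\Gamma_0^2-1)^2>\sigma_1^2\Gamma_0 .\tag{14}
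$$

The last inequality holds for all large $\Gamma_0$. Since $dc/dz<0$ at $z_0$, we have $\beta>0$ at $z_0+iy$ for small $y>0$.

For $z$ near a critical point, put $\omega=\operatorname{Im}\mu+\varepsilon$, $\beta=\varepsilon b$, $r=\varepsilon^2a$, and

$$
w=\sqrt{2\varepsilon/G}\;e^{i\omega t}\left[A\,(1,i/z)^T+B\,(1,iz)^T\right],
$$

where $A$ and $B$ are functions of $\sqrt\varepsilon\,x$ and $\varepsilon t$. In these variables, Eq. (2) is exactly

$$
\begin{aligned}
A_t&=-iHA-\varepsilon aA+n(A+B),\\
B_t&=-iHB-(\varepsilon a+\Lambda/\varepsilon)B-z^{-2}n(A+B),\\
n(u)&=(2i+\varepsilon b)|u|^2u+4\varepsilon cg_5G^{-2}|u|^4u .
\end{aligned}\tag{15}
$$

For a stationary solution $\Phi=(A,B)=(\phi,\varepsilon B_1)$, the second equation reads

$$
B_1=-R\left[z^{-2}n(\phi+\varepsilon B_1)+\varepsilon^2aB_1\right],\qquad R=(\Lambda+i\varepsilon H)^{-1}.\tag{16}
$$

The kernel of $R$ is $e^{-\kappa|x|}/(2i\varepsilon\kappa)$, with $\kappa^2=1-i\Lambda/\varepsilon$. Both $\operatorname{Re}\kappa$ and $|\kappa|$ are of order $\varepsilon^{-1/2}$. Hence $R$ and $i\varepsilon HR=1-\Lambda R$ are uniformly bounded on $X$.

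To avoid the singular dependence of $R$ on $\varepsilon$, we treat $R$ as an independent bounded operator parameter. Equation (16) then defines a smooth $B_1$ by contraction. For bounded $b$, Lemma 1 applies with $\theta=-a$ and $P=[n(\phi+\varepsilon B_1)-2i|\phi|^2\phi]/\varepsilon$. At $\varepsilon=0$,

$$
B_1=-2iz^{-2}RQ^3,\qquad P=bQ^3+4cg_5G^{-2}Q^5+2iQ^2(2B_1+\bar B_1).
$$

The actual operator $R$ satisfies $RQ^3=\Lambda^{-1}(Q^3-i\varepsilon RHQ^3)$. Since $z^2\Lambda=z^3-z$, the leading part of $\operatorname{Re}P$ is $bQ^3-qQ^5$. It follows that

$$
a=\tfrac23b-\tfrac8{15}q+\varepsilon a_1(\varepsilon,b,z,R)
$$

with smooth $a_1$. For the broad pulses we put $D=\varepsilon\,d/d\varepsilon$ at fixed $z$. Both $Db=-b$ and $DR=\Lambda R^2-R$ are bounded, so

$$
r=\tfrac23\beta\varepsilon-\tfrac8{15}q\varepsilon^2+O(\varepsilon^3),
$$

and applying $D$ preserves the order of the remainder. For small $\beta>0$, set $\varepsilon=5\beta\tau/(8q)$. Then

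$$
\frac r{r_*}=2\tau-\tau^2+O(\beta),\qquad r_*=\frac{5\beta^2}{24q},\tag{17}
$$

in $C^1$ on compact intervals of $\tau>0$. Solving for $\tau$ proves the existence part of our second result.

**Theorem 2.** *Let $\sigma_1,\sigma_2>0$ be arbitrary, and let $z_0$ be a critical point, for instance (13) or (14). For each $\rho\in(0,1/2)$ there is a neighborhood of $(z,r)=(z_0,0)$ in which the conditions*

$$
\beta>0,\qquad \rho<r/r_*<1-\rho\tag{18}
$$

*imply that Eqs. (1) have two SPs, with*

$$
\varepsilon_\pm=\frac{5\beta}{8q}\left[1\pm\sqrt{1-r/r_*}+O(\beta)\right].
$$

*The SP with $\varepsilon_+$ is stable. The SP with $\varepsilon_-$ has a positive eigenvalue.*

For these pulses, $a$ lies between two positive constants. The derivative $dr/d\varepsilon$ is negative at $\varepsilon_+$ and positive at $\varepsilon_-$.

The region (18) is open, and it meets the plane $\Gamma=\Gamma_0$ in both cases (13) and (14). Indeed, take $z_1=\Gamma_0+iy$ close to $z_0$ with $\beta(z_1)>0$, and set $r=r_*(z_1)/2$ and $z=z_1-r$. Then $\Gamma=\Gamma_0$, $\beta(z)=\beta(z_1)+O(\beta(z_1)^2)$, and $r/r_*(z)\to1/2$ as $z_1\to z_0$.

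In particular, **the cubic model with $\Gamma=1$ has stable SPs on an open set of $(\gamma,\chi)$, however small the ratio $\sigma_1/\sigma_2>0$ is.**

## 3. Spectral results

Let $\mathcal L$ be the linearization of Eq. (6) or (15) at $\Phi$. It is a real-linear operator in $L^2$, which we complexify to define its spectrum. All estimates are uniform over the parameter ranges of Section 2.

### 3.1. Eigenvalues near zero

Fix $\rho_0\in(0,1)$ so that zero is the only spectral point of $\mathcal L_0$ in $|\lambda|\le\rho_0$.

**Lemma 2.** *For small $\varepsilon$, the spectrum of $\mathcal L$ in $|\lambda|\le\rho_0$ consists of the eigenvalues $0,0,0,\lambda_*$, counted with algebraic multiplicity. The last is real, and*

$$
\lambda_*=-[4+o(1)]\frac{d\gamma}{d\omega}\quad\text{(narrow pulses)},\qquad
\lambda_*=[4+o(1)]\frac{dr}{d\varepsilon}\quad\text{(broad pulses)}.\tag{19}
$$

*Proof.* For narrow pulses, $\mathcal L=\mathcal L_0\oplus(-iH)+O(\varepsilon)$, where the error is a bounded operator.

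For broad pulses, the first diagonal block is $\mathcal L_0+O(\varepsilon)$ and the off-diagonal blocks are bounded. The second diagonal block is $-iH-\Lambda/\varepsilon+O(1)$, whose resolvent is $O(\varepsilon)$ for $|\lambda|\le\rho_0$. Taking the Schur complement gives $(\lambda-\mathcal L)^{-1}=(\lambda-\mathcal L_0)^{-1}\oplus0+O(\varepsilon)$ on $|\lambda|=\rho_0$.

In both cases, the Riesz projection for the disk is $\Pi=\Pi_0\oplus0+O(\varepsilon)$, where $\Pi_0$ is that of $\mathcal L_0$. It has rank two on even functions and rank two on odd ones. The symmetries give

$$
\mathcal L(i\Phi)=0,\qquad \mathcal L\Phi'=0,\qquad \mathcal L(ix\Phi)=-2\Phi'.\tag{20}
$$

These exhaust the odd part and leave one real eigenvalue $\lambda_*$ in the even part.

On even functions, define $\ell(f)=\langle(\Pi f)_1,Q\rangle$, where the subscript denotes the first component. Since $\mathcal L_0^*Q=0$, this functional tends in norm to $\langle f_1,Q\rangle$. The phase condition in (5) gives $\ell(i\Phi)=0$. Hence $\ell$ is a nonzero functional on the one-dimensional quotient of the even range of $\Pi$ by $i\Phi$, and so $\ell(\mathcal Lf)=\lambda_*\ell(f)$.

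Differentiating the stationary form of Eq. (2) with respect to $\omega$ along the branch, and rescaling, gives

$$
\mathcal LZ=i\Phi-\frac{d\gamma}{d\omega}(\phi,0)\quad\text{or}\quad
\mathcal LZ=i\Phi+\frac{dr}{d\varepsilon}\Phi,\qquad Z=\tfrac12(x\Phi)'+D\Phi,
$$

for narrow or broad pulses respectively. By Section 2, $Z_1\to\frac12(xQ)'$ in $L^2$, while $Z_2$ stays bounded. Therefore $\ell(Z)\to1/2$, whereas $\ell(\phi,0)$ and $\ell(\Phi)$ tend to $2$. Applying $\ell$ yields Eq. (19). ∎

This proves the instability statements in both theorems. It also gives $\lambda_*<0$ on the branches claimed to be stable.

### 3.2. The remaining eigenvalues

The essential spectrum of $\mathcal L$ lies within $O(\varepsilon)$ of the imaginary axis, and $\mathcal L_0$ has resonances at $\pm i$. Ordinary eigenvalue perturbation theory is therefore insufficient. We eliminate the second field and, at the edges, expand the free Green function, as is customary in edge bifurcation problems [14].

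**Lemma 3.** *For small $\varepsilon$, the operator $\mathcal L$ has no eigenvalue with $\operatorname{Re}\lambda\ge0$ and $|\lambda|\ge\rho_0$.*

*Proof. Step 1: an integral equation.* Write the perturbation of $u$ as $f_1e^{\lambda t}+\bar f_2e^{\bar\lambda t}$, where $u=A+B$ for broad pulses. The derivative of $n$ at the pulse has the form $f\mapsto i(V_1f+V_2\bar f)$. For $f=(f_1,f_2)^T$, put

$$
F=Vf,\qquad V=\begin{pmatrix}V_1&V_2\\ \bar V_2&\bar V_1\end{pmatrix}=V^0+O(\varepsilon e^{-|x|}),\qquad
V^0=Q^2\begin{pmatrix}4&2\\2&4\end{pmatrix}.
$$

The constant-coefficient part of $\lambda-\mathcal L$ is invertible, because the background is stable. Hence $f\ne0$ for an eigenfunction. Inverting that part gives

$$
f_1(x)=\int d\nu(s)\int\frac{e^{-\kappa_1|x-x'|}}{2\kappa_1}F_1(x')\,dx'+O(\varepsilon\|F\|_\infty),\qquad
\kappa_1^2=1-i\lambda+i\varepsilon s.\tag{21}
$$

The same formula holds for $f_2$, with $F_2$, $\bar\nu$ and $\kappa_2^2=1+i\lambda-i\varepsilon\bar s$. Here $\operatorname{Re}\kappa_j>0$. The complex measure $\nu$ has total mass one, uniformly bounded variation, and support in a fixed compact subset of $\operatorname{Re}s<0$.

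For narrow pulses, Eq. (21) holds without remainder. It is Cauchy's formula for $[(\lambda+iH-\varepsilon M)^{-1}]_{11}$, with $d\nu=[(s-M)^{-1}]_{11}\,ds/(2\pi i)$ on a contour around the eigenvalues of $M$. This also covers coinciding eigenvalues.

For broad pulses, $\nu$ is the unit mass at $s=-a$, and the remainder is the contribution of $B$. Up to a bounded factor, its kernel is $e^{-\kappa|x|}/(2\kappa)$ with $\kappa^2=1-i(\lambda+\varepsilon a+\Lambda/\varepsilon)$. The $L^1$ norm of this kernel is

$$
\frac1{|\kappa|\operatorname{Re}\kappa}\le\frac2{|\operatorname{Im}\kappa^2|}\le\frac{2\varepsilon}{\operatorname{Re}\Lambda}.
$$

Suppose now that the lemma fails along a sequence $\varepsilon\to0$. Normalize $\sup e^{-|x|/2}|f|=1$, so that $F=O(e^{-|x|/2})$. If $|\lambda|\to\infty$, then $|\kappa_j|\to\infty$, and Eq. (21) gives $\|f\|_\infty\to0$, which is impossible. We may therefore assume $\lambda\to\lambda_0\ne0$.

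*Step 2: the limiting equations.* We will obtain a nonzero solution of

$$
(H-i\lambda_0)f_1=(V^0f)_1,\qquad (H+i\lambda_0)f_2=(V^0f)_2.\tag{22}
$$

With $f_\pm=f_1\pm f_2$, these equations are $L_\pm f_\pm=i\lambda_0f_\mp$. In particular, $L_+L_-f_-=-\lambda_0^2f_-$.

Let $S=\partial_x+\tanh x$, so that $S^*S=L_-$ and $SS^*=H$. We use the identity $SL_+S^*=S^*HS$ of Ref. [15]; both sides equal $H^2+4\partial_xQ^2\partial_x+4Q^2-8Q^4$. It implies $S^2L_+L_-=H^2S^2$. Thus

$$
Y=S^2f_-=f_-''+2\tanh x\,f_-'+f_-\quad\text{satisfies}\quad (H-i\lambda_0)(H+i\lambda_0)Y=0.\tag{23}
$$

It suffices to show that $Y=0$. Then $f_-\in\operatorname{span}(Q,xQ)$, which is annihilated by $L_+L_-$. Since $\lambda_0\ne0$, this forces $f_-=0$ and then $f_+=0$, a contradiction.

*Step 3: $\lambda_0\ne\pm i$.* We have $\operatorname{Im}\kappa_1^2<0<\operatorname{Im}\kappa_2^2$, so each $\kappa_j$ has a nonzero limit $\kappa_j^0$ that is independent of $s$. The main term in Eq. (21) is uniformly bounded and uniformly Lipschitz. A subsequence therefore converges in the weighted norm to a nonzero solution of Eqs. (22), with

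$$
f_j=\frac{e^{-\kappa_j^0|x|}}{2\kappa_j^0}*(V^0f)_j .
$$

The corresponding $Y$ is bounded. If both $\operatorname{Re}\kappa_j^0$ are positive, Eq. (23) gives $Y=0$.

Otherwise, exactly one limit $\kappa$ is imaginary, because $(\kappa_1^0)^2+(\kappa_2^0)^2=2$. Then $Y=Y_+e^{\kappa x}+Y_-e^{-\kappa x}$. By the integral representation, $Y$ approaches a multiple of $e^{-\kappa x}$ as $x\to+\infty$, and a multiple of $e^{\kappa x}$ as $x\to-\infty$. Hence $Y_+=Y_-=0$.

*Step 4: the edges.* By complex conjugation, it is enough to take $\lambda_0=-i$. Put $h^2=|1-i\lambda|+\varepsilon$. On the support of $\nu$,

$$
|\kappa_1|^2\ge\varepsilon|\operatorname{Re}s|,\qquad |\kappa_1|^2\ge|1-i\lambda|-\varepsilon|s| .
$$

Thus $|\kappa_1|/h$ lies between two positive constants. Let $m=\int F_1dx$. Taylor expansion of the kernel in Eq. (21) gives

$$
\begin{aligned}
f_1&=\theta_1m-\frac12\int|x-x'|F_1\,dx'+\theta_2\int(x-x')^2F_1\,dx'+O\big(h^2(1+|x|)^3\big),\\
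f_2&=(2-\partial_x^2)^{-1}F_2+O(h^2),
\end{aligned}\tag{24}
$$

where $\theta_1=\int d\nu/(2\kappa_1)=O(1/h)$ and $\theta_2=\frac14\int\kappa_1d\nu=O(h)$.

To control the singular term $\theta_1m$, we use the resonance $\Psi=(1-Q^2,-Q^2)^T$. It satisfies

$$
V^0\Psi=\big((Q^2)'',\,-(2-\partial_x^2)Q^2\big)^T .
$$

We compute $I=\int(V^0\Psi)^Tf\,dx$ in two ways. By Eq. (24) and integration by parts,

$$
I=4\theta_2m-\int Q^2(F_1+F_2)\,dx+O(h^2).
$$

By the symmetry of $V^0$,

$$
I=\int\Psi^TF\,dx+O(\varepsilon)=m-\int Q^2(F_1+F_2)\,dx+O(\varepsilon).
$$

Consequently $m=O(h^2)$, and $\theta_1m\to0$.

Equation (24) now gives a subsequence converging in the weighted norm to a nonzero solution of Eqs. (22). In the limit, $f_2$ decays and

$$
f_1=-\tfrac12|x|*F_1,\qquad \int F_1dx=0 .
$$

It follows that $Y(\pm\infty)=f_1(\pm\infty)=\pm\frac12\int xF_1dx$. But Eq. (23) now reads $\partial_x^2(2-\partial_x^2)Y=0$, whose bounded solutions are constants. A constant with opposite limits at $\pm\infty$ is zero, so $Y=0$. ∎

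## 4. Moving pulses and periodic domains

### 4.1. Convergence to a moving pulse

Fix a pulse with $\lambda_*<0$. We return to the variables of Eq. (2), in the frame rotating at frequency $\omega$. Constants may now depend on the pulse.

Write $\mathcal L=\mathcal L_\infty+\mathcal V$, where $\mathcal V$ is real-linear multiplication by smooth, exponentially decaying coefficients. By Eq. (4), $e^{t\mathcal L_\infty}=e^{it\partial_x^2}e^{t(M-i\omega)}$ decays exponentially in $H^1$.

In place of diffusion, we use the local smoothing of the Schrödinger flow [16]. If $\hat f$ is supported in $|k|>k_0$, Plancherel's theorem in $t$, applied separately to the two signs of $k$, gives

$$
\sup_x\int|e^{it\partial_x^2}f|^2dt\le \mathrm{const}\cdot k_0^{-1}\|f\|^2 .
$$

Consider the map $f\mapsto\mathcal Ve^{t\mathcal L_\infty}f$ from $H^1$ to $L^2(0,T;H^1)$. Its restriction to $|k|>k_0$ has norm $O(k_0^{-1/2})$, and its restriction to $|k|\le k_0$ is Hilbert-Schmidt. The map is therefore compact, and so is

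$$
e^{T\mathcal L}-e^{T\mathcal L_\infty}=\int_0^Te^{(T-t)\mathcal L}\,\mathcal V\,e^{t\mathcal L_\infty}dt .
$$

Thus the distance from $e^{t\mathcal L}$ to the compact operators tends to zero. For such a semigroup, the spectrum of the generator in $\operatorname{Re}\lambda\ge0$ consists of finitely many eigenvalues of finite multiplicity, and the semigroup decays exponentially on the complementary spectral subspace [17].

By Lemmas 2 and 3, the projection $\Pi_c$ associated with those eigenvalues has range $\operatorname{span}_{\mathbb R}(iW,W',ixW)$. Hence, for some $K_1,\alpha_1>0$,

$$
\|e^{t\mathcal L}f\|_{H^1}\le K_1e^{-\alpha_1t}\|f\|_{H^1}\qquad\text{if }\Pi_cf=0.\tag{25}
$$

We now pass to the nonlinear problem. For $g=(\vartheta,\xi,k)$, let $\mathcal T_gf=e^{i\vartheta+ikx}f(x-\xi)$. These operators form a group, and their $H^1$ norms are $O(1+|k|)$. By Galilean invariance, if $w(t)$ is a solution, then so is $\mathcal T_{g(t)}w(t)$, where

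$$
g(t)=(\vartheta-k^2t,\ \xi+2kt,\ k).
$$

The map $g\mapsto g(t)$ is a group automorphism, being conjugation by $e^{it\partial_x^2}$.

Every $w$ near $W$ can be written as

$$
w=\mathcal T_g(W+f),\qquad \Pi_cf=0,\qquad |g|+\|f\|_{H^1}\le K_2\|w-W\|_{H^1}.\tag{26}
$$

Indeed, the equation for $g$ is

$$
\Pi_c(\mathcal T_g^{-1}W-W)=-\Pi_c\mathcal T_g^{-1}(w-W).
$$

Its left side is a local diffeomorphism at $g=0$. Its right side is continuous in $g$ and is $O(\|w-W\|_{H^1})$. Brouwer's fixed point theorem gives a solution with the stated bound.

Choose $T$ with $K_1K_2e^{-\alpha_1T}\le1/4$. Since $H^1(\mathbb R)$ is an algebra, the solution starting from $W+f$ exists on $[0,T]$ for small $f$. By Duhamel's formula and Gronwall's inequality, it equals $W+e^{t\mathcal L}f+O(\|f\|_{H^1}^2)$ there. By Eq. (25), applying the decomposition (26) at time $T$ at least halves the remainder.

Iterating, we obtain a global solution and group elements $\hat g_j=O(2^{-j}\Delta)$ such that, for $jT\le t\le(j+1)T$,

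$$
w(t)=\mathcal T_{g_j(t)}\big[W+O(2^{-j}\Delta)\big],\qquad g_j=\hat g_0\cdot\hat g_1(-T)\cdots\hat g_j(-jT).
$$

The $j$th factor is $O((j+1)2^{-j}\Delta)$, so the product converges to some $g=O(\Delta)$. On the same time interval, $(g_j^{-1}g)(t)=O((j+1)^22^{-j}\Delta)$. Since $W$ is smooth and localized, replacing $g_j$ by $g$ introduces an $H^1$ error of this order.

This proves the estimate (3) for any $\alpha<(\ln2)/T$, and completes the proofs of Theorems 1 and 2. ∎

### 4.2. Short waves in a periodic domain

On the line, a short wave leaves the pulse and is damped by the background. With periodic boundary conditions, it crosses the pulse repeatedly, and its growth rate changes.

Let $e^{i\omega t}W$ be any smooth $L$-periodic solution of Eq. (2), and denote the mean over a period by $[\,\cdot\,]_L$. The linearized equation is

$$
f_t=if_{xx}+(M-i\omega)f+(J_1f_u+J_2\bar f_u)e_1,\qquad J_1=\partial_uN,\quad J_2=\partial_{\bar u}N,
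$$

where $f_u$ is the first component of $f$. Let $J$ be a periodic antiderivative of $J_1-[J_1]_L$. Put

$$
\widetilde M=M+[J_1]_L\,e_1e_1^T,\qquad \Xi(t)=e^{t(\widetilde M-i\omega)}\Xi(0),\qquad E=e^{ikx-ik^2t},
$$

with $k\in2\pi\mathbb Z/L$ large. Substitution shows that

$$
f=E\,\Xi+\left(\frac{E\,\Xi_1J}{2k}+\frac{\overline{E\,\Xi_1}\,J_2}{2ik^2}\right)e_1
$$

solves the linearized equation up to $O(1/k)$, uniformly on bounded time intervals. Duhamel's formula and the limit $k\to\infty$ then give $\|e^{t\mathcal L}\|_{L^2\to L^2}\ge\|e^{t\widetilde M}\|$ for every $t\ge0$.

Up to an imaginary multiple of the identity, $\widetilde M$ is the matrix $M$ with shifted coefficients. In the units of Eqs. (1), these are

$$
\tilde\gamma=\gamma-(p+1)\sigma_2\,[|u|^{2p}]_L,\qquad \tilde\chi=\chi+2\sigma_1\,[|u|^2]_L .
$$

The calculation leading to Eq. (4) now shows that the periodic state is linearly unstable whenever

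$$
\tilde\gamma\,\Gamma\tilde\chi^2>(1-\tilde\gamma\Gamma)(\Gamma-\tilde\gamma)^2.\tag{27}
$$

The induced mismatch tends to lower the threshold. For a pulse of fixed profile, both shifts vanish as $1/L$.

This suggests that the short-wave upper border in Fig. 2 of Ref. [6] depends on the length of the domain. That interpretation is a conjecture. Periodic boundary conditions are specified in Ref. [6] for other runs but not for that figure, and we have made no numerical comparison.

## 5. Conclusion

We have proved that the diffusion-free two-core model supports exponentially stable SPs, with either cubic or quintic loss. For weak nonlinear loss, they are stable from the fold (10) up to any fixed gain below the threshold of the background. For arbitrary nonlinear loss, a mismatch converts the nonlinearity into an effective focusing one, with small cubic gain and positive quintic loss. Stable SPs then occupy the region (18), so there is no minimum Kerr coefficient once the linear parameters may be adjusted. In periodic domains, Eq. (27) gives an additional instability condition that requires no small parameter.

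Both theorems are asymptotic, and we have not estimated the sizes of the parameter neighborhoods in which they hold. The region (18) is thin, with a width of order $\beta^2$ in the gain. The full stability diagram between the two regimes, and the existence of stable SPs for $\sigma_1\le0$, remain open.
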